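\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator*{\osc}{osc}

\title{A Short Existence Proof for Fully Nonlinear Grad Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caffarelli and Tomasetti stated that the Dirichlet problem for $F(D^2u)=g(|u\geq u(x)|)$ has a $W^{2,p}$ solution for every continuous $g$. We give a short proof, with the same operators, domains, boundary values and estimate, whenever $g$ does not pass from negative to positive values. For the remaining $g$ we fall short of their statement: we obtain a supersolution that satisfies the estimate, and solves the equation except possibly on certain level sets of positive measure. We also show by example that the limit step of the original proof fails on such level sets.
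\end{abstract}

\section*{Introduction}

This note is about the existence of solutions to
\begin{equation}\label{pde}
\begin{cases}
F(D^2u(x))=g\big(|u\geq u(x)|\big) & \text{in $\Omega$},\\
u=\psi & \text{on $\partial\Omega$}.
\end{cases}
\end{equation}
Here $|u\geq t|$ is the Lebesgue measure of $\{y\in\Omega:u(y)\geq t\}$. The data are a bounded $C^{1,1}$ domain $\Omega\subset\R^n$, a function $\psi\in W^{2,p}(\Omega)$ with $n<p<\infty$, and a continuous $g:[0,|\Omega|]\to\R$, which we extend continuously to $\R$ by constants. The operator $F$ is convex, $F(0)=0$, and
\begin{equation}\label{structure}
\M^-(M-N)\leq F(M)-F(N)\leq\M^+(M-N)
\end{equation}
for all symmetric matrices $M,N$. The Pucci operators $\M^-(M)$ and $\M^+(M)$ are the minimum and the maximum of $\operatorname{tr}(AM)$ over $\lambda I\leq A\leq\Lambda I$, with $0<\lambda\leq\Lambda$ fixed.

Problem \eqref{pde} is a simplified form of Grad's model for a confined plasma \cite{grad}. For the Laplacian, equations of this kind were studied by Mossino \cite{mossino} and by Mossino and Temam \cite{mt}. The work closest to ours is that of Caffarelli and Tomasetti \cite{ct}, whose Theorem 2.1 asserts that \eqref{pde} always has a solution in $W^{2,p}(\Omega)$. They average the measure of the superlevel sets over a short interval of heights, find a fixed point among Lipschitz functions, and let the interval shrink. Their theorem has since been taken up for other operators and boundary conditions \cite{oza,zjmz,bbs}. Caffarelli, Farah and Restrepo \cite{cfr} use it in their study of uniqueness and dead cores.

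We keep from \cite{ct} the idea of a one-sided regularization. Written as an integral over $\Omega$, it is visibly continuous in the uniform norm. The fixed point then takes a few lines and needs no Lipschitz topology, Rademacher theorem, coarea formula or convergence theorem. If $g$ has no zeros, one pair of inequalities finishes the proof.

If $g$ has zeros, the limit may be constant on a set of positive measure, and something more must be proved. The argument of \cite{ct} (we refer throughout to the arXiv version of July 2020) has a gap at this point: in Example \ref{gap}, solutions of its regularized problems converge in $C^1$ to a function that does not solve \eqref{pde}. We close the gap under the condition
\begin{equation}\label{H}
\text{there are no $s<t$ with $g(s)<0<g(t)$.}\tag{H}
\end{equation}
This allows every $g\geq0$, every $g\leq0$ and every nonincreasing $g$. In particular it covers the model case $g(t)=-t$ of \cite{ct} and the standing hypotheses of \cite{cfr}. \textbf{Without \eqref{H} we prove less than is stated in \cite{ct}}, and we do not know whether that statement is true in general.

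Section 1 fixes the notions of solution. Section 2 contains the theorem and its proof, which has three steps:
\begin{itemize}
\item solve a regularized problem by Schauder's theorem;
\item pass to the limit away from the flat parts of $u$;
\item treat each flat part by composing the approximate solutions with convex functions.
\end{itemize}
Section 3 gives two examples that explain why the last step is needed. The results we quote are stated in Appendix A. All of them concern local equations with a given right hand side.

\section{Preliminary Definitions}

\begin{defn}
Let $f\in L^p(\Omega)$. A continuous function $u$ is a \textbf{$W^{2,p}$-viscosity subsolution} of $F(D^2u)=f$ if
$$\operatorname*{ess\,lim\,sup}_{x\to x_0}\big(F(D^2\varphi(x))-f(x)\big)\geq0$$
whenever $\varphi\in W^{2,p}_{loc}(\Omega)$ and $u-\varphi$ has a local maximum at $x_0\in\Omega$. A function $u\in W^{2,p}(\Omega)$ is a \textbf{strong subsolution} if $F(D^2u)\geq f$ a.e. Supersolutions are defined symmetrically, and a solution is both.
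\end{defn}

For functions in $W^{2,p}(\Omega)$ the viscosity and strong notions agree \cite[Section 2 and Corollary 3.7]{ccks}, so we work with relations that hold almost everywhere. In \eqref{pde} the definition is applied with $f(x)=g(|u\geq u(x)|)$.

\begin{defn}
A \textbf{plateau} of $u$ is a level set $A=\{x\in\Omega:u(x)=c\}$ of positive measure. Its \textbf{interval} is $[a,b]$, where $a=|u>c|$ and $b=|u\geq c|$.
\end{defn}

There are at most countably many plateaus. Let $u\in W^{2,p}(\Omega)$. The gradient of a Sobolev function vanishes a.e.\ on each level set (Stampacchia's theorem), and $\nabla u$ is differentiable a.e.\ because $p>n$; see \cite[Sections 4.2 and 6.2]{eg}. Applying the first fact to $u$ and to $\nabla u$, we get
\begin{equation}\label{flat}
D^2u(x)=0\quad\text{and}\quad\osc_{B_r(x)}u=o(r^2)\qquad\text{for a.e.\ $x$ in a plateau.}
\end{equation}
Thus, on a plateau, the equation in \eqref{pde} says exactly that $g(b)=0$.

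\section{Main result}

\begin{thm}\label{main}
For every continuous $g$ there is $u\in W^{2,p}(\Omega)$, equal to $\psi$ on $\partial\Omega$, with the following properties.
\begin{enumerate}
\item[(i)] $F(D^2u(x))=g(|u\geq u(x)|)$ for a.e.\ $x$ outside the plateaus of $u$.
\item[(ii)] If $[a,b]$ is the interval of a plateau, then $g(b)\geq0$. If moreover $g\geq0$ in a neighborhood of $[a,b]$, then $g(b)=0$.
\item[(iii)] With $C=C(n,\lambda,\Lambda,p,\Omega)$,
$$\|u\|_{W^{2,p}(\Omega)}\leq C\Big[\|u\|_{L^\infty(\Omega)}+\|\psi\|_{W^{2,p}(\Omega)}+\big\|g(|u\geq u(\cdot)|)\big\|_{L^p(\Omega)}\Big].$$
\end{enumerate}
If $g$ satisfies \eqref{H}, then $u$ is a strong and $W^{2,p}$-viscosity solution of \eqref{pde}.
\end{thm}

\begin{cor}\label{relaxed}
For every continuous $g$, this $u$ is a supersolution of \eqref{pde}, and
$$F(D^2u(x))\in g\Big(\big[\,|u>u(x)|,\ |u\geq u(x)|\,\big]\Big)\quad\text{for a.e.\ }x\in\Omega.$$
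If $\psi\in W^{2,q}(\Omega)$ for all $q<\infty$, then $u\in C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$.
\end{cor}

Multivalued formulations of this type go back to Mossino \cite{mossino}.
\bigskip

To regularize the problem, fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. For $v\in C(\overline\Omega)$ and an integer $k\geq1$, put
$$m_k[v](x):=\int_\Omega\chi\big(k(v(y)-v(x))\big)\,dy,$$
so that
\begin{equation}\label{onesided}
|v\geq v(x)|\leq m_k[v](x)\leq|v\geq v(x)-1/k|.
\end{equation}
By Fubini's theorem, the average used in \cite{ct} corresponds to taking $\chi$ linear on $[-1,0]$.

\begin{lemma}\label{approx}
There is a bounded sequence $u_k$ in $W^{2,p}(\Omega)$ with $u_k=\psi$ on $\partial\Omega$ and $F(D^2u_k)=g(m_k[u_k])$ a.e.
\end{lemma}

\begin{proof}
Let $S$ be the solution operator of Theorem \ref{dirichlet}, and set $Tv:=S\big(g(m_k[v])\big)$. Since
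$$\|m_k[v]-m_k[\tilde v]\|_\infty\leq2k|\Omega|\,\|\chi'\|_\infty\|v-\tilde v\|_\infty$$
and $g$ is uniformly continuous, $T$ is continuous from $C(\overline\Omega)$ to itself. Since $g$ is bounded, the range of $T$ lies in a ball of $W^{2,p}(\Omega)$ that does not depend on $k$. This ball is precompact in $C(\overline\Omega)$, so Schauder's theorem gives $u_k=Tu_k$.
\end{proof}

From now on $m_k:=m_k[u_k]$. Along a subsequence, $u_k$ converges uniformly to some $u\in W^{2,p}(\Omega)$ with $u=\psi$ on $\partial\Omega$. Setting $d_k:=2\|u_k-u\|_\infty+1/k$, we obtain from \eqref{onesided}
\begin{equation}\label{squeeze}
|u\geq u(x)+d_k|\leq m_k(x)\leq|u\geq u(x)-d_k|.
\end{equation}

\begin{lemma}\label{limit}
The function $u$ satisfies (i).
\end{lemma}

\begin{proof}
For $k\geq j$ we have $\inf_{i\geq j}g(m_i)\leq F(D^2u_k)\leq\sup_{i\geq j}g(m_i)$. By Theorem \ref{stability}, the same bounds hold for $F(D^2u)$. Letting $j\to\infty$,
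\begin{equation}\label{between}
\liminf_{k\to\infty}g(m_k)\leq F(D^2u)\leq\limsup_{k\to\infty}g(m_k)\quad\text{a.e.\ in }\Omega.
\end{equation}
The two ends of \eqref{squeeze} tend to $|u>u(x)|$ and $|u\geq u(x)|$. Outside the plateaus these numbers are equal, so $g(m_k(x))\to g(|u\geq u(x)|)$ there.
\end{proof}

\begin{rmk}
If $g$ has no zeros, existence is now proved. Indeed, \eqref{between} gives $F(D^2u)\neq0$ a.e., so by \eqref{flat} there are no plateaus.
\end{rmk}

The idea for a plateau is as follows. By \eqref{onesided}, $m_k$ is close to $b$ on a fixed portion of it. If (ii) failed, we could turn $u_k$ into a subsolution that is strict on this portion. An almost constant subsolution cannot behave in that way.

\begin{lemma}\label{plateau}
The function $u$ satisfies (ii).
\end{lemma}

\begin{proof}
Suppose that (ii) fails for a plateau $A=\{u=c\}$ with interval $[a,b]$. Then there is a nonincreasing $\theta\in C^1(\R)$ with $\theta g\geq0$ near $[a,b]$ and $\theta(b)g(b)>0$:
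\begin{itemize}
\item if $g(b)<0$, pick $t_0<b$ with $g<0$ on $[t_0,b]$, and let $\theta(t)=-\big((t-t_0)^+\big)^2$;
\item if $g(b)>0$ and $g\geq0$ near $[a,b]$, let $\theta=1$.
\end{itemize}
Fix $\eta>0$ and $0<\delta<b-a$ such that
$$\theta g\geq0\ \text{ on }[a-\delta,b+\delta],\qquad\theta g>\eta\ \text{ on }[b-\delta,b+\delta].$$
Choose $\rho>0$ with $|u\geq c+2\rho|\geq a-\delta$ and $|u\geq c-2\rho|\leq b+\delta$, and consider only those $k$ with $d_k\leq\rho$. By \eqref{squeeze}, we have $a-\delta\leq m_k\leq b+\delta$ in the open set $U:=\{x\in\Omega:|u(x)-c|<\rho\}$, which contains $A$. Define
$$E_k:=A\cap\{m_k>b-\delta\}.$$

\textit{The sets $E_k$ are not small.} By \eqref{onesided}, each point of $\{m_k\leq b-\delta\}$ lies in a superlevel set of $u_k$ of measure at most $b-\delta$. Superlevel sets are nested, so $|m_k\leq b-\delta|\leq b-\delta$. Hence
$$\big|\{u\geq c\}\cap\{m_k>b-\delta\}\big|\geq\delta.$$
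At each point of $\{u>c\}$, \eqref{squeeze} gives $\limsup m_k\leq a<b-\delta$, so the contribution of $\{u>c\}$ tends to zero by dominated convergence. Therefore $\liminf|E_k|\geq\delta$. Along a subsequence, the indicator functions of $E_k$ converge weakly in $L^2(\Omega)$ to some $e\geq0$ with $\int_Ae\geq\delta$.

\textit{A subsolution that is strict on $E_k$.} We can write $m_k=\mu_k(u_k)$, where $\mu_k(t):=\int_\Omega\chi(k(u_k(y)-t))\,dy$ is smooth and nonincreasing. Let $\phi_k$ be a primitive of $\theta\circ\mu_k$. It is $C^2$ and convex, so $w_k:=\phi_k(u_k)\in W^{2,p}(\Omega)$ satisfies
$$D^2w_k=\theta(m_k)D^2u_k+\phi_k''(u_k)\,\nabla u_k\otimes\nabla u_k\geq\theta(m_k)D^2u_k.$$
(This is the familiar computation behind Kato's inequality.) Since $\M^-\leq F\leq\M^+$, we have $\M^+(sM)\geq sF(M)$ for real $s$ of either sign. Thus
$$\M^+(D^2w_k)\geq\theta(m_k)\,g(m_k)\quad\text{a.e.}$$
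The right hand side is nonnegative in $U$ and larger than $\eta$ in $E_k$.

\textit{Conclusion.} The functions $\phi_k$ are Lipschitz with constant $L:=\max_{[0,|\Omega|]}|\theta|$, so $\osc w_k\leq L\osc u_k$ on every set. We apply Theorem \ref{lin} to $w_k$ in a ball $B_{2r}(x)\subset U$ and let $k\to\infty$:
$$\frac1{|B_r|}\int_{B_r(x)}e=\lim_{k\to\infty}\frac{|E_k\cap B_r(x)|}{|B_r|}\leq C\Big(\frac{L}{\eta r^2}\osc_{B_{2r}(x)}u\Big)^\sigma.$$
Now let $r\to0$. By \eqref{flat} and Lebesgue's differentiation theorem, $e=0$ a.e.\ in $A$. This contradicts $\int_Ae\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) are Lemmas \ref{limit} and \ref{plateau}. By (i) and \eqref{flat}, the function $f:=F(D^2u)$ satisfies $|f(x)|\leq\big|g(|u\geq u(x)|)\big|$ a.e. Since $u=Sf$, Theorem \ref{dirichlet} gives (iii).

Assume \eqref{H}, and let $[a,b]$ be the interval of a plateau. If $g(b)>0$, then $g\geq0$ to the left of $b$ by \eqref{H}, and near $b$ by continuity. This contradicts (ii). So $g(b)=0$ for every plateau, and the equation holds a.e.\ in $\Omega$.
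\end{proof}

\begin{proof}[Proof of Corollary \ref{relaxed}]
Outside the plateaus, the first two claims follow from (i). On a plateau, $F(D^2u)=0\leq g(b)$ a.e. By (ii), $g$ cannot be positive on all of $[a,b]$, so it has a zero there, which proves the inclusion. Finally, $u=Sf$ with $f$ bounded. Theorem \ref{dirichlet} puts $u$ in $W^{2,q}(\Omega)$ for every finite $q\geq p$ with $\psi\in W^{2,q}(\Omega)$, and Morrey's embedding gives the last claim.
\end{proof}

\section{Further Remarks}

The regularized equation in \cite{ct} is
\begin{equation}\label{ctreg}
F(D^2u_\varepsilon)=f^\varepsilon_{u_\varepsilon},\qquad f^\varepsilon_v(x):=g\Big(\frac1\varepsilon\int_0^\varepsilon|v\geq v(x)-h|\,dh\Big).
\end{equation}
The proof there uses that $\|f^\varepsilon_u-f^\varepsilon_{u_\varepsilon}\|_{L^p}\to0$ when $\varepsilon\to0$ and $u_\varepsilon\to u$ in the Lipschitz norm. This is deduced from the continuity of $v\mapsto f^\varepsilon_v$, which is not uniform in $\varepsilon$. The conclusion can fail.

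\begin{ex}\label{gap}
Take $\Omega=(0,1)$, $F(u'')=u''$, $\psi=0$ and $v(x)=\sin2\pi x$. The function
$$\mu(s):=\int_0^1|v\geq s-h|\,dh$$
is continuous and strictly decreasing on $[-1,1]$, with $\mu(-1)=1$. Define a continuous $g$ on $[0,1]$ by $g(\mu(s))=-4\pi^2s$ for $s\in[-1,1]$, and $g=-4\pi^2$ on $[0,\mu(1)]$.

For an integer $j\geq1$, let $\varepsilon=j^{-2}$ and $u_\varepsilon(x)=\varepsilon v(jx)$. The functions $v(j\,\cdot)$ and $v$ have the same distribution on $(0,1)$, so
$$f^\varepsilon_{u_\varepsilon}(x)=g\big(\mu(v(jx))\big)=-4\pi^2v(jx)=u_\varepsilon''(x).$$
Thus $u_\varepsilon$ solves \eqref{ctreg} with zero boundary values, and $u_\varepsilon\to0$ in $C^1([0,1])$. But $u=0$ does not solve \eqref{pde}, because $g(1)=4\pi^2\neq0$.
\end{ex}

This refutes the argument of \cite{ct}, not its statement. It shows that without \eqref{H} an arbitrary limit of regularized solutions need not be a solution.

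Even under \eqref{H}, a proof has to use the structure of the equation on plateaus. The fixed point and compactness steps work equally well when a bounded source term is added, and yet existence is then false, already for $g(t)=-t$.

\begin{ex}\label{source}
Let $\Omega=B_1$ and $f(x)=|B_1|\,|x|^n$. No $u\in W^{2,p}(B_1)$ satisfies
$$\Delta u(x)=f(x)-|u\geq u(x)|\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1.$$
Indeed, the level sets of $f$ are null, so by \eqref{flat} a solution has no plateaus. Then $m(x):=|u\geq u(x)|$ and $f$ are both uniformly distributed over $[0,|B_1|]$. As $m$ is a nonincreasing function of $u$, the Hardy--Littlewood rearrangement inequality gives $\int um\leq\int uf$. Hence
$$\int_{B_1}|\nabla u|^2=\int_{B_1}u\,(m-f)\leq0.$$
So $u\equiv0$, which has a plateau, a contradiction.
\end{ex}

In particular, extensions of the theorem that allow a source term, such as the one proposed in \cite{zjmz}, need hypotheses that exclude this example.

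\appendix
\section{Appendix}

We state here the three results on local equations that were used above. The assumptions on $F$, $\Omega$, $\psi$ and $p$ are those of the introduction.

\begin{thm}[Winter, Theorem 4.6 in \cite{winter}, with the ABP estimate]\label{dirichlet}
For each $f\in L^p(\Omega)$, the problem $F(D^2u)=f$ in $\Omega$, $u=\psi$ on $\partial\Omega$, has exactly one $W^{2,p}$-viscosity solution $u=Sf$. It belongs to $W^{2,p}(\Omega)$, and with $C=C(n,\lambda,\Lambda,p,\Omega)$,
\begin{gather*}
\|Sf\|_{W^{2,p}(\Omega)}\leq C\big[\|Sf\|_{L^\infty(\Omega)}+\|\psi\|_{W^{2,p}(\Omega)}+\|f\|_{L^p(\Omega)}\big],\\
\|Sf-S\tilde f\|_{L^\infty(\Omega)}\leq C\|f-\tilde f\|_{L^p(\Omega)}.
\end{gather*}
\end{thm}

The second inequality is the Alexandroff--Bakelman--Pucci estimate \cite[Proposition 3.3]{ccks} for $w=Sf-S\tilde f$, which satisfies $\M^-(D^2w)\leq f-\tilde f\leq\M^+(D^2w)$ by \eqref{structure}. Taking $\tilde f=0$, we see that $S$ maps bounded subsets of $L^p(\Omega)$ to bounded subsets of $W^{2,p}(\Omega)$.

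We need stability only for a fixed equation.

\begin{thm}[Caffarelli--Crandall--Kocan--\'Swi\k{e}ch, Theorem 3.8 in \cite{ccks}]\label{stability}
Let $f\in L^p(\Omega)$. A locally uniform limit of $W^{2,p}$-viscosity subsolutions of $F(D^2u)=f$ is a $W^{2,p}$-viscosity subsolution. The same holds for supersolutions.
\end{thm}

The last result is a form of Lin's $W^{2,\sigma}$ estimate \cite{lin}; see also Evans \cite{evans}.

\begin{thm}[Lin; Proposition 3.1 in \cite{ass}]\label{lin}
There are $C,\sigma>0$, depending only on $n,\lambda,\Lambda$, with the following property. If $w\in W^{2,p}(B_{2r})$ and $\M^+(D^2w)\geq0$ a.e., then for every $\eta>0$,
$$\big|\{\M^+(D^2w)>\eta\}\cap B_r\big|\leq C\Big(\frac1{\eta r^2}\osc_{B_{2r}}w\Big)^\sigma|B_r|.$$
\end{thm}

To obtain this from the statement in \cite{ass}, subtract a constant and rescale so that $2r=1$ and $|w|\leq1$. Let $\Theta(x)$ be the infimum of those $t\geq0$ for which a paraboloid with Hessian $tI$ lies above $w$ in $B_1$ and touches it at $x$. The cited proposition, applied to $-w$, gives $|\{\Theta>t\}\cap B_{1/2}|\leq Ct^{-\sigma}$ for $t$ above a universal constant, and hence for all $t>0$ after enlarging $C$. It remains to note that $\M^+(D^2w)\leq n\Lambda\Theta$ wherever $w$ is twice differentiable.

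\end{document}
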